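# A short proof of the Esser–Vedel theorem on lacunary wavelet series on a Cantor set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esser and Vedel computed the multifractal spectrum and the leader large deviation spectrum of a "duplicated" lacunary wavelet series on a Cantor set, and showed that they differ. We give a short elementary proof of their full theorem. The only probabilistic inputs are a first-moment estimate and a union bound. One coin-tossing construction gives the dimension lower bound for all parameters and exponents, including the endpoints. No mass transference principle is used.

## 1. The theorem

### The model

For $n\ge0$, an *$n$-interval* is a dyadic interval $[i2^{-n},(i+1)2^{-n})$ with $i\in\mathbb Z$; we call $n$ its generation. Let $\Lambda_n$ be the set of $n$-intervals in $[0,1]$, and let $\lambda_n(x)$ be the $n$-interval containing $x$. Write $3\lambda$ for the union of $\lambda$ and its two neighbours, and $|\cdot|$ for Lebesgue measure.

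Let $C_0=[0,1]$, and obtain $C_{m+1}$ by keeping the first and last closed quarter of each component of $C_m$. The $2^m$ components of $C_m$ are the *$m$-cylinders*. They have length $4^{-m}$ and are at least $2\cdot4^{-m}$ apart. Put $K=\bigcap_m C_m$. Recording the left/right choices identifies $m$-cylinders with binary words of length $m$, and points of $K$ with infinite binary words.

Fix $\alpha>0$ and $\eta\in(0,\frac34)$. For every $j\geq 0$, declare each $j$-interval contained in $C_{\lfloor j/4\rfloor}$ *active* with probability $2^{(\eta-3/4)j}$, all independently. No other interval is active. Let $\psi$ be an orthonormal wavelet in the Schwartz class with all moments vanishing. The *duplicated lacunary wavelet series* is

$$F(x)=\sum_{j\ge0}\ \sum_{\lambda=[i2^{-j},(i+1)2^{-j})}c_\lambda\,\psi(2^jx-i),\qquad c_\lambda=\begin{cases}2^{-\alpha j}&\text{if $\lambda$ is active,}\\0&\text{otherwise.}\end{cases}$$

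Let $h_F(x)$ be the pointwise Hölder exponent of $F$, and let $d_\lambda=\sup_{\lambda'\subset3\lambda}|c_{\lambda'}|$ be its wavelet leaders. The *multifractal spectrum* is

$$\mathcal D(h)=\dim_H\{x:h_F(x)=h\}.$$

The *leader large deviation spectrum* is

$$\rho(h)=\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\frac1n\log_2\#\{\lambda\in\Lambda_n:2^{-(h+\varepsilon)n}\le d_\lambda<2^{-(h-\varepsilon)n}\},$$

$$\rho(\infty)=\lim_{A\to\infty}\limsup_{n\to\infty}\frac1n\log_2\#\{\lambda\in\Lambda_n:d_\lambda<2^{-An}\}.$$

We use the conventions $\dim_H\emptyset=\log_20=-\infty$.

### Statement

Put

$$\beta=\eta+\tfrac14,\qquad D(t)=\min\big(\beta t-\tfrac12,\ \eta t\big),\qquad t_-=\max\big(1,\tfrac1{2\beta}\big),\qquad t_+=\max\big(\tfrac1\beta,\tfrac1{2\eta}\big).$$

The function $D$ is continuous and strictly increasing, $D(t_+)=\frac12$, and

$$[t_-,t_+]=\{t\ge1:\ 0\le D(t)\le\tfrac12\}.$$

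**Theorem** (Esser–Vedel [EV1, Theorem 1.6]). *Almost surely, $\mathcal D(\infty)=\rho(\infty)=1$ and, simultaneously for all $t\in[0,\infty)$,*

$$\mathcal D(\alpha t)=\begin{cases}D(t)&\text{if }t\in[t_-,t_+],\\-\infty&\text{otherwise,}\end{cases}\qquad\quad\rho(\alpha t)=\begin{cases}\eta t&\text{if }t\in[1,t_+],\\-\infty&\text{otherwise.}\end{cases}$$

This is the statement of [EV1] with its two cases merged. Indeed, the two lines defining $D$ cross at $t=2$.

- If $\eta\ge\frac14$, then $[t_-,t_+]=[1,\frac1{\eta+1/4}]\subset[1,2]$, and $D(t)=(\eta+\frac14)t-\frac12$ there.
- If $\eta\le\frac14$, then $[t_-,t_+]=[\frac2{4\eta+1},\frac1{2\eta}]$. Here $D(t)=(\eta+\frac14)t-\frac12$ for $t\le2$, and $D(t)=\eta t$ for $t\ge2$.

### Previous work

Jaffard [J1] determined the spectrum of lacunary wavelet series on $[0,1]$. The only proof of the theorem above that we know of is the original one, which goes through thirteen lemmas and propositions and an appendix. It bounds $\mathcal D(h)$ from below in two different ways:

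- For $h\ge2\alpha$, it uses the mass transference principle of Beresnevich and Velani [BV].
- For $h<2\alpha$, it compares $F$ with an auxiliary random series, whose spectrum is computed separately, again by mass transference.

Its computation of $\rho$ uses a multiscale concentration lemma, restricted leaders, the increasing leader profile, and the general inequality $\mathcal D\le\rho$.

The later paper [EV2] avoids mass transference by constructing quasi-Cantor subsets. It treats the non-duplicated model, and the sets $\{h_F\le h\}$ rather than exact level sets. Barral and Seuret [BS] study related models built from Gibbs capacities.

### What is new

The contribution of this paper is the proof. It uses none of the tools just listed, and it makes no case distinction at $\eta=\frac14$ or at $h=2\alpha$.

The main point is to apply a union bound to *all* sets $I\cap C_m$, with the dyadic interval $I$ and the depth $m$ varying independently (Lemma 2). This one statement gives the lower bounds for both spectra and the right endpoints of their supports. The phase transition appears only as a maximum of two depths.

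The proof also shows that, for every $t\in[t_-,t_+]$, the set $\{h_F=\alpha t\}$ has positive $D(t)$-dimensional Hausdorff measure. In [EV1] this step is written out only for $t\ge2$.

Several underlying ideas are known. First-moment and union bounds of this kind appear in [J1, EV1]. Building a measure on a Cantor subset of a limsup set, and then discarding the points with smaller exponent, is classical; see [J1]. Ekström [Ek] treats random covering sets by separating free digits from digits used to hit targets. He uses evenly spaced free digits and the theorems of Baire and Fubini, whereas we use explicit blocks.

## 2. Preliminaries and two lemmas

Apart from textbook probability and measure theory, we quote one result. It is the standard deterministic description of Hölder exponents by wavelets, and it is also the starting point of [EV1].

**Leader formula** (Jaffard [J2]). *Let $\psi$ be as above. If $f$ is bounded and belongs to $C^\varepsilon(\mathbb R)$ for some $\varepsilon>0$, then its wavelet leaders satisfy, at every $x$,*

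$$h_f(x)=\liminf_{n\to\infty}\frac{-\log_2d_{\lambda_n(x)}}{n}.$$

This applies to $F$ with any $\varepsilon<\min(\alpha,1)$, since the $j$-th layer of the series is uniformly $O(2^{-\alpha j})$ and has derivative $O(2^{(1-\alpha)j})$.

For an $n$-interval $\lambda$, let $\ell(\lambda)$ be the least $j$ such that $3\lambda$ contains an active $j$-interval, with $\ell(\lambda)=\infty$ if there is none. Then $\ell(\lambda)\ge n-1$ and $d_\lambda=2^{-\alpha\ell(\lambda)}$. Hence

$$h_F(x)=\alpha\,\tau(x),\qquad\text{where}\quad\tau(x)=\liminf_{n\to\infty}\frac{\ell(\lambda_n(x))}{n}\ge1.\tag{1}$$

We need one geometric fact. If $I$ is an $r$-interval with $|I\cap C_m|>0$, then

$$|I\cap C_m|=2^{-\max(r,\ m+\lceil r/2\rceil)}.\tag{2}$$

Indeed, if $r\ge2m$, then $I\subset C_m$. If $r<2m$, the closure of $I$ is a cylinder (for even $r$) or half of a cylinder (for odd $r$). In both cases it contains exactly one $\lceil r/2\rceil$-cylinder, and so exactly $2^{m-\lceil r/2\rceil}$ cylinders of length $4^{-m}$.

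Let $L_n(t)$ be the set of $n$-intervals $\lambda$ with $\ell(\lambda)\le tn$. Let $L_n^K(t)$ consist of those that meet $K$. Note that the activation probability in generation $j$ is $2^{(\beta-1)j}$.

**Lemma 1** (first moment). *Almost surely, for every $t\ge0$, as $n\to\infty$,*

$$\#L_n(t)\le2^{(\eta t+o(1))n}\qquad\text{and}\qquad\#L_n^K(t)\le2^{(D(t)+o(1))n}.$$

*Proof.* The expected number of active $j$-intervals is $2^{\beta j}|C_{\lfloor j/4\rfloor}|\le2\cdot2^{\eta j}$. Each lies in $3\lambda$ for at most three $n$-intervals $\lambda$. Summing over $j\le tn$ gives $\mathbb E\,\#L_n(t)=O(2^{\eta tn})$.

The set $K$ is covered by $2^{\lceil n/2\rceil}$ cylinders of length at most $2^{-n}$, so only $O(2^{n/2})$ of the $n$-intervals $\lambda$ meet $K$. For each of them, the expected number of active $j$-intervals in $3\lambda$ is at most $3\cdot2^{\beta j-n}$. Summing over $j\le tn$ gives $\mathbb E\,\#L_n^K(t)=O(2^{(\beta t-1/2)n})$. Since $L_n^K(t)\subset L_n(t)$, we get $\mathbb E\,\#L_n^K(t)=O(2^{D(t)n})$.

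By Markov's inequality and Borel–Cantelli, almost surely both counts are eventually at most $n^2$ times their means, for every rational $t$. The counts are nondecreasing in $t$ and the exponents are continuous, so the bounds in the lemma extend to all real $t\geq 0$. ∎

**Lemma 2** (union bound). *Almost surely, the following holds for all large $j$. If $I\subset[0,1]$ is a dyadic interval of generation at most $j$, if $\lfloor j/4\rfloor\le m\le j/2$, and if*

$$2^{\beta j}\,|I\cap C_m|\ge j,$$

*then $I\cap C_m$ contains an active $j$-interval.*

*Proof.* Up to finitely many points, $I\cap C_m$ is a union of $2^j|I\cap C_m|$ intervals of generation $j$, all contained in $C_{\lfloor j/4\rfloor}$. The probability that none is active is at most $\exp(-2^{\beta j}|I\cap C_m|)\le e^{-j}$. There are at most $(j+1)2^{j+1}$ pairs $(I,m)$, and $\sum_j(j+1)2^{j+1}e^{-j}<\infty$. Apply Borel–Cantelli. ∎

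From now on we fix a realization for which both lemmas hold. No further null set is removed, so all conclusions hold simultaneously for all $t$.

## 3. The multifractal spectrum

If $x\notin K$, then $x\notin C_m$ for some $m$. For large $n$, the interval $3\lambda_n(x)$ misses $C_m$, while all active intervals of generation at least $n-1$ lie in $C_m$. Thus $\tau=\infty$ off $K$, and $\mathcal D(\infty)=1$.

### Upper bound

We claim that

$$\mathcal H^s(\{\tau\le t\})=0\qquad\text{whenever }s\ge0\text{ and }s>D(t).\tag{3}$$

Choose $t'>t$ with $D(t')<s$. Every point of $\{\tau\le t\}$ lies in an interval of $L_n^K(t')$ for infinitely many $n$. By Lemma 1,

$$\sum_n\#L_n^K(t')\,2^{-sn}<\infty,$$

which proves (3). For $s=0$, the convergence means that $L_n^K(t')$ is eventually empty. So $\{\tau\le t\}$ is empty when $D(t)<0$.

### Lower bound

Fix $t\in[t_-,t_+]$ and put $s=D(t)\in[0,\frac12]$. We choose the digits of a point of $K$ in long blocks. In each block, the first fraction $2s$ of the digits is free, and the remaining digits steer the point towards an active interval.

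Put $m_k=k!$ and, for $k\ge2$,

$$a_k=m_{k-1}+\lceil2s(m_k-m_{k-1})\rceil,\qquad j_k=\lceil2t\,m_k+2m_{k-1}/\eta\rceil.$$

Then $m_{k-1}\le a_k\le m_k\le j_k/2$, and $j_k/(2m_k)\to t$.

**Claim.** *There is $k_0$ such that, for $k>k_0$, every word of length $a_k$ extends to a word of length $m_k$ whose cylinder contains an active $j_k$-interval.*

*Proof.* Let $I$ be the $2a_k$-interval whose closure is the cylinder of the given word. Put $j=j_k$ and $m=\max(m_k,\lfloor j/4\rfloor)$, so that $\lfloor j/4\rfloor\le m\le j/2$. By (2) and the inequality $\beta>\eta$,

$$\begin{aligned}\log_2\big(2^{\beta j}|I\cap C_m|\big)&=\beta j-m-a_k\\&\ge\min(\beta j-m_k,\ \eta j)-a_k\\&\ge2sm_k+2m_{k-1}-a_k\\&\ge m_{k-1}-1.\end{aligned}$$

For large $k$, this exceeds $\log_2j_k=O(k\log k)$. By Lemma 2, $I\cap C_m$ contains an active $j$-interval. This interval lies in $I\cap C_{m_k}$, and hence in a single $m_k$-cylinder, whose word extends the given one. ∎

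Now generate $x\in K$ as follows. Toss fair coins for the first $m_{k_0}$ digits. For each $k>k_0$, toss fair coins for the digits in positions $m_{k-1}+1,\dots,a_k$. Then complete the word to length $m_k$ using the lexicographically first extension given by the Claim. Let $\mu$ be the law of $x$.

*Every outcome $x$ satisfies $\tau(x)\le t$.* The $m_k$-cylinder of $x$ has length $2^{-2m_k}$, so it lies in $3\lambda_{2m_k}(x)$. Hence $\ell(\lambda_{2m_k}(x))\le j_k$ for all $k>k_0$, and $j_k/(2m_k)\to t$.

*Every interval $U$ with $0<|U|\le1$ satisfies $\mu(U)\le2|U|^s$.* In each block, the coin tosses come first and make up at least a fraction $2s$ of the block. So, for every $N$, at least $2sN$ of the first $N$ digits are coin tosses, and each $N$-cylinder has mass at most $4^{-sN}$. Choose $N$ with $4^{-N-1}<|U|\le4^{-N}$. Then $U$ meets at most one $N$-cylinder, so

$$\mu(U)\le4^{-sN}\le(4|U|)^s\le2|U|^s.$$

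Summing this inequality over any cover of $\{\tau\le t\}$ by such intervals gives

$$\mathcal H^s(\{\tau\le t\})\ge\tfrac12.\tag{4}$$

This includes the case $s=0$, where $\mathcal H^0$ is counting measure.

### Conclusion

Keep $t\in[t_-,t_+]$ and $s=D(t)$. The set $\{\tau<t\}$ is a countable union of sets $\{\tau\le t'\}$ with $t'<t$. Each of these is $\mathcal H^s$-null by (3), because $D(t')<s$. Therefore (4) gives

$$\mathcal H^{D(t)}(\{\tau=t\})>0.$$

Together with (1) and (3), this proves $\mathcal D(\alpha t)=D(t)$.

No other finite value of $\tau$ occurs. If $t<t_-$, then $t<1$ or $D(t)<0$, so $\{\tau=t\}$ is empty by (1) or (3). Finally, apply the construction with $t=t_+$. Then $2s=1$, so every digit is a coin toss and every point of $K$ is an outcome. Hence $\tau\le t_+$ on $K$. This proves the formula for $\mathcal D$.

## 4. The large deviation spectrum

For large $n$, every $\lambda\in\Lambda_n$ contained in $[\frac38,\frac58)$ has $d_\lambda=0$, because $3\lambda$ misses $C_1$. These intervals make up a quarter of $\Lambda_n$, so $\rho(\infty)=1$.

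For finite $t$, the definition of $\rho$ reads

$$\rho(\alpha t)=\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\frac1n\log_2\#\{\lambda\in\Lambda_n:(t-\varepsilon)n<\ell(\lambda)\le(t+\varepsilon)n\}.\tag{5}$$

Since $\ell(\lambda)\ge n-1$, this is $-\infty$ for $t<1$.

Fix $t\ge1$, let $n$ be large, and put $j=\lfloor tn\rfloor\ge n$ and $m=\lfloor j/4\rfloor$. Call a dyadic interval $I$ *relevant* if $|I\cap C_m|>0$. By (2), the quantity $2^{\beta j}|I\cap C_m|$ has the same value $w_r$ for all relevant $r$-intervals $I$. There are therefore exactly $w_0/w_r$ relevant $r$-intervals. Formula (2) also gives

$$w_0\ge2^{\eta j},\qquad w_r\le2w_{r+1},\qquad\log_2w_n=\big(D(t)-\tfrac12\big)n+O(1).\tag{6}$$

By Lemma 2,

$$\text{if $r\le n$ and $w_r\ge j$, then every relevant $r$-interval contains an active $j$-interval.}\tag{7}$$

**The range $1\le t\le t_+$.** Here $D(t)\le\frac12$, so (6) gives $w_n<j\le w_0$ for large $n$. Let $r<n$ be the largest index with $w_r\ge j$. Then $w_r<2j$, so there are at least $2^{\eta j}/(2j)$ relevant $r$-intervals. By (7), each contains an active $j$-interval. Since $r\le n\le j$, each also contains a member of $\Lambda_n\cap L_n(t)$. Thus

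$$\#(\Lambda_n\cap L_n(t))\ge2^{(\eta t-o(1))n}.$$

By Lemma 1, removing the members of $L_n(t-\varepsilon)$ discards only an exponentially small proportion of these. So the count in (5) is at least $2^{(\eta t-o(1))n}$. By Lemma 1 again, it is at most $2^{(\eta(t+\varepsilon)+o(1))n}$. Hence $\rho(\alpha t)=\eta t$.

**The range $t>t_+$.** Here $D(t)>\frac12$, so $w_n\ge j$ for large $n$. Suppose that an $n$-interval $\lambda$ has $j<\ell(\lambda)<\infty$. Then one of the three $n$-intervals forming $3\lambda$ contains an active interval of generation greater than $j$. That active interval lies in $C_m$, so the $n$-interval containing it is relevant. By (7), this $n$-interval contains an active $j$-interval, which contradicts $\ell(\lambda)>j$.

So, for every $t>t_+$ and all large $n$, no $n$-interval satisfies $tn<\ell(\lambda)<\infty$. Apply this with $t-\varepsilon>t_+$ in place of $t$. The set in (5) is then empty for large $n$, so $\rho(\alpha t)=-\infty$.

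This completes the proof of the theorem. ∎
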